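# Quasiconformal Stability of Geometrically Finite Complex Hyperbolic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which small deformations of a geometrically finite group $G\subset PU(n,1)$ are quasiconformal. They are exactly those that preserve two algebraic invariants of each cusp, and they are induced by bi-Lipschitz symplectomorphisms of complex hyperbolic space. In particular, all convex cocompact groups are quasiconformally stable. We also classify the parabolic groups up to quasiconformal conjugacy (up to finite index if $n\ge3$), and we list all stable Fuchsian groups in $PU(2,1)$.

## 1. Introduction and statement of main results

This paper studies deformations of geometrically finite groups $G\subset PU(n,1)$, $n\geq2$, acting on the complex hyperbolic space $X=\mathbb H^n_{\mathbb C}$ and on its sphere at infinity $\partial X$. Torsion and cusps of every rank are allowed.

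A homeomorphism $f$ *induces* a homomorphism $\rho:G\to PU(n,1)$ if $\rho(g)=fgf^{-1}$ for all $g\in G$. We call $\rho$ *allowable* if it sends parabolic elements to parabolic elements. In the spirit of Bers [Be], $G$ is *quasiconformally stable* if every allowable $\rho$ close to the inclusion is induced by a quasiconformal homeomorphism of $\partial X$.

In real hyperbolic geometry the basic stability theorems are due to Bers, Marden and Sullivan [Be, Ma, Su], and in higher dimensions to Izeki [Iz]. Kapovich [Ka, §11] formulates stability relative to the cusp subgroups. In complex hyperbolic geometry a quasiconformal map must also respect a contact structure. An extension of Sullivan's theorem to this setting was conjectured by Apanasov [A1, §6]. Quasiconformal conjugacies have been constructed for Schottky groups [AM] and for bendings of subgroups of $PO(2,1)$ [A2, Theorem 5.1]. There are general results on the persistence of convex cocompactness and geometrical finiteness [Co, GW] and on quasisymmetric maps of limit sets [DSU], but they do not give a quasiconformal conjugacy on the whole sphere.

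Cusps cause obstructions. Miner [Mi] distinguished horizontal from vertical Heisenberg translations, and Kim [Ki] distinguished translations from screw motions. Apanasov [A2, Theorem 4.1] constructed unstable Fuchsian groups in $PU(2,1)$ with at least four cusps. Deformations of other particular cusped Fuchsian groups appear in [GP, FP]. These examples lead to the following question.

**Problem.** *Find all obstructions to inducing a small deformation of a geometrically finite group by a quasiconformal homeomorphism.*

There are exactly two. A discrete parabolic group $P$ acts on the Heisenberg group by isometries, whose unitary parts form its *rotation representation* $P\to U(n-1)$, taken up to equivalence. Also, $P$ is virtually nilpotent. The elements of its Malcev Lie algebra that act by vertical translations form a subspace of dimension at most one, its *vertical direction*. Precise definitions are in Section 2.

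**Theorem 4.1.** *Let $G\subset PU(n,1)$ be geometrically finite, and let $P_1,\dots,P_m$ represent the conjugacy classes of its maximal parabolic subgroups. For all $\rho$ in a neighborhood of the inclusion in $\mathrm{Hom}(G,PU(n,1))$, the following are equivalent:*

1. *$\rho$ is induced by a quasiconformal homeomorphism of $\partial X$;*
2. *each $\rho|_{P_i}$ is induced by a quasiconformal homeomorphism of $\partial X$;*
3. *$\rho$ is allowable, and each $\rho|_{P_i}$ has the same rotation representation and vertical direction as $P_i$;*
4. *$\rho$ is induced by a bi-Lipschitz diffeomorphism of $X$ preserving the Kähler form;*
5. *$\rho$ is induced by a homeomorphism of $X$ that is quasiconformal in the Bergman metric.*

*The bi-Lipschitz constant in (4) can be made to tend to $1$ as $\rho$ tends to the inclusion.*

Discreteness and faithfulness of $\rho$ are not assumed. They follow from (3).

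**Corollary 4.2.** *Consider a continuous family, with connected parameter space, of type-preserving isomorphisms of $G$ onto geometrically finite groups. Its members are mutually quasiconformally conjugate if and only if the rotation representations and vertical directions of the cusps are constant. In particular, convex cocompact groups are quasiconformally stable, and each connected component of the space of faithful convex cocompact representations lies in one quasiconformal conjugacy class.*

For the cusps themselves no smallness is needed. Here an *affine map* is a Heisenberg translation composed with a graded automorphism.

**Theorem 3.1.** *Let $P$ be a discrete parabolic group fixing $\infty$, and let $\sigma$ be a homomorphism of $P$ into the group of holomorphic Heisenberg isometries. Assume that $n=2$, or that the rotation group of $P$ has connected closure. Then $\sigma$ is induced by a quasiconformal homeomorphism of $\partial X$ if and only if it is induced by an affine map. Hence, for every $P$ and $n$, a quasiconformally induced $\sigma$ is affine on a subgroup of finite index.*

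We do not know whether the passage to finite index is necessary when $n\ge3$. Theorem 4.1 does not depend on this question.

By a *Fuchsian group* we mean a finitely generated non-elementary discrete group preserving a complex geodesic $L$. The next theorem extends [A2, Theorem 4.1] from particular groups with at least four cusps to almost all signatures and all hyperbolic structures. It covers every torsion-free co-finite Fuchsian group with a cusp.

**Theorem 5.1.** *Let $G\subset PU(2,1)$ be a Fuchsian group acting faithfully on $L$. Suppose that $L/G$ has finite area and at least one cusp, and is not a sphere with one cusp and at most three cone points. Then there is a real-analytic curve of representations $\rho_t$, $0\le t<1$, starting at the inclusion, such that:*

1. *for $t>0$, the group $\rho_t(G)$ preserves no complex geodesic;*
2. *every $\rho_t$ is induced by a homeomorphism of $\overline X=X\cup\partial X$;*
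3. *no two of the $\rho_t$ are quasiconformally conjugate, either in $\partial X$ or in $X$.*

Some exceptions are unavoidable, and for the stability problem we can list them. A *complex reflection* is an elliptic element with a repeated eigenvalue.

**Theorem 5.2.** *A Fuchsian group $G\subset PU(2,1)$ is quasiconformally stable if and only if one of the following holds:*

1. *$G$ has no parabolic elements;*
2. *$L/G$ has finite area and exactly one cusp, and $G$ either contains a nontrivial element fixing $L$ pointwise or is generated by two complex reflections.*

The obstructions are found by rescaling quasisymmetric maps. The conjugacies are built from the Ehresmann–Thurston holonomy principle and Moser's method [Ms], carried out up to the boundary at infinity. The link between symplectic maps of $X$ and contact quasiconformal maps of $\partial X$ is due to Korányi and Reimann [KR1, KR2].

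## 2. Complex hyperbolic geometry and parabolic cusps

We use horospherical coordinates as in [G2]. Let $V=\mathbb C^{n-1}$, with the symplectic form $\langle z,w\rangle=2\operatorname{Im}\sum z_k\bar w_k$. The Heisenberg group is $\mathcal H=V\times\mathbb R$ with product
$$(z,t)(z',t')=(z+z',\,t+t'+\langle z,z'\rangle).$$
It carries the Cygan metric $d(x,y)=|x^{-1}y|$, where $|(z,t)|=(|z|^4+t^2)^{1/4}$, and the dilations $\delta_R(z,t)=(Rz,R^2t)$.

We identify $\overline X\setminus\{\infty\}$ with $\mathcal H\times[0,\infty)$, with last coordinate $u$. Put $\theta=dt-\langle z,dz\rangle$. The metric and, up to sign, the Kähler form are
$$ds^2=\frac{du^2+\theta^2}{u^2}+\frac{4|dz|^2}{u},\qquad \omega=d\Big(\frac\theta u\Big)=\frac{\theta\wedge du}{u^2}+\frac{d\theta}{u}.\tag{2.1}$$
The sectional curvature lies in $[-1,-1/4]$. The non-loxodromic elements of $PU(n,1)$ fixing $\infty$ form the group $\mathcal E=\mathcal H\rtimes U(V)$.

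An *affine map* is a left translation composed with a map
$$(z,t,u)\mapsto(Az,\lambda t,|\lambda|u),$$
where $\lambda\ne0$ and $A$ is real linear with $\langle Az,Aw\rangle=\lambda\langle z,w\rangle$. By (2.1) it is bi-Lipschitz on $X$, with constant close to $1$ if the map is close to the identity. It preserves $\theta/u$ if $\lambda>0$.

We use the following standard facts.

**(F1)** A quasi-isometry of $X$ extends to a quasiconformal homeomorphism of $\partial X$ [Mo, Pa]. A quasiconformal homeomorphism fixing $\infty$ is quasisymmetric on $\mathcal H$ [KR1, HK]. A sequence of $\eta$-quasisymmetric homeomorphisms of $\mathcal H$ subconverges locally uniformly to another one, provided that two sequences of points converge to distinct limits and so do their images.

**(F2)** A quasiconformal homeomorphism of $X$ is a quasi-isometry. Indeed, it distorts $2n$-capacity by a bounded factor, and all unit balls have the same capacity. The capacity of a continuum tends to infinity with its diameter, by Loewner's estimate in unit balls and the inequality $\int|v|^{2n}\le C\int|dv|^{2n}$ for compactly supported $v$. So the map and its inverse send unit balls to uniformly bounded sets.

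**(F3)** A geometrically finite group $G$ is finitely presented, and it acts properly on $Y=X\cup\Omega(G)$, where $\Omega(G)$ is its discontinuity set. There are open $P_i$-invariant cusp neighborhoods $U_i\subset Y$ such that the sets $\gamma U_i$, for $1\le i\le m$ and $\gamma\in G/P_i$, are pairwise disjoint, and the complement of their union is compact modulo $G$. Discrete subgroups of $\mathcal E$ are finitely generated and virtually nilpotent. See [Bo] and [A2, §2].

Now let $P\subset\mathcal E$ be infinite and discrete, and let $\sigma:P\to\mathcal E$ be any homomorphism. Write
$$\sigma(p)=(b(p),t(p))\,r(p),\qquad r(p)\in U(V).$$
The equivalence class of $r$ is the *rotation representation* of $\sigma$.

Let $K$ be the closure of $r(P)$, with identity component $K^0$. Choose a torsion-free nilpotent normal subgroup $P_0\subset r^{-1}(K^0)$ of finite index in $P$. Then $r(P_0)$ is dense in $K^0$, so $K^0$ is a torus. Write $V=V_0\oplus V_1$, where $V_0$ is the fixed space of $K^0$ and $V_1$ is its orthogonal complement.

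**Lemma 2.1.** *After conjugation by a translation $(v,0)$ with $v\in V_1$, we have $b(P)\subset V_0$. For fixed $r$, the vector $v$ depends continuously on $\sigma$.*

*Proof.* Consider the induced affine action of $P$ on $V_1$. Choose $p_0\in P_0$ with $r(p_0)-1$ invertible on $V_1$. If the image of $P_0$ contains the translation by a vector $w$, nilpotency gives $(r(p_0)-1)^jw=0$ for some $j$, so $w=0$. Hence this image embeds in its linear part and is abelian. It therefore fixes the unique fixed point of $p_0$, and by normality so does $P$. Move that point to the origin. □

We always assume this normalization. For $p\in P_0$, the rotation $r(p)$ commutes with $V_0\times\mathbb R$, so $\tau(p)=(b(p),t(p))$ is a homomorphism on $P_0$. It extends to the Malcev Lie algebra $\mathfrak p$ of $P_0$ as a Lie algebra homomorphism $(B,\ell):\mathfrak p\to V_0\oplus\mathbb R$. Thus
$$B[x,y]=0,\qquad \ell([x,y])=2\langle Bx,By\rangle,\qquad B\circ\mathrm{Ad}_p=r(p)B\quad(p\in P).\tag{2.2}$$
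The subspace $\ker B\subset\mathfrak p$ is the *vertical direction* of $\sigma$. It does not depend on the choices, because $B(\log p)=\lim_k b(p^k)/k$. If $\sigma$ is discrete and faithful, so is $\tau$. Then $(B,\ell)$ is injective and $\dim\ker B\le1$.

From now on, $r,b,B,\ell,K$ without subscripts refer to the inclusion of $P$, and $W=B(\mathfrak p)$.

These invariants are defined for $\rho|_{P_i}$ whenever $\rho$ is allowable. Indeed, a nontrivial central element of $P_0$ has parabolic image. Its fixed point is fixed by $\rho(P_0)$, and hence by $\rho(P_i)$. The group $\rho(P_i)$ has no loxodromic elements, so it is conjugate into $\mathcal E$.

## 3. Quasiconformal isomorphisms of parabolic groups

Here we prove Theorem 3.1 and the local version of it needed in Section 4.

Let $g_j\in\mathcal E$ and $x\in\mathcal H$, and write $x^{-1}\cdot g_j(x)=(b_j,t_j)$. Call the sequence $g_j$ *horizontal at $x$* if $b_j\neq0$ and $t_j=o(|b_j|^2)$. Call it *vertical at $x$* if $t_j\ne0$ and $|b_j|^2=o(t_j)$. The following lemma extends Miner's result [Mi].

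**Lemma 3.2.** *Let $f$ be a quasisymmetric homeomorphism of $\mathcal H$. Suppose that $g_j$ and $g_j'=fg_jf^{-1}$ lie in $\mathcal E$ and that their rotational parts tend to $1$. If $g_j$ is horizontal at $x$, then $g'_j$ is not vertical at $f(x)$.*

*Proof.* Suppose otherwise, and translate so that $x=f(x)=0$. Put $R_j=|g_j(0)|$ and $R'_j=|g_j'(0)|$. By (F1), the maps $\delta_{R'_j}^{-1}f\delta_{R_j}$ subconverge to an $\eta$-quasisymmetric map $\varphi$. It conjugates a translation $g=(e,0)$ with $|e|=1$ to $g'=(0,\pm1)$.

The element $g$ moves every point of the subgroup $S=\{(z,t):\langle e,z\rangle=0\}$ by distance $1$. This subgroup has homogeneous dimension $2n-1$. So for each integer $k\ge1$, the ball of radius $k$ about $0$ contains at least $ck^{2n-1}$ points of $S$ at mutual distances at least $1$.

Since $g'$ moves every point by distance $1$, the $\varphi$-images of these points are $1/\eta(1)$-separated. Since $|g^k(0)|=k$ and $|g'^k(0)|=\sqrt k$, the images lie in the ball of radius $\eta(1)\sqrt k$. Hence $ck^{2n-1}\le Ck^n$ for all $k$, which is false for $n\ge2$. □

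**Proposition 3.3.** *Let $\sigma:P\to\mathcal E$ be induced by a quasisymmetric homeomorphism $f$ of $\mathcal H$.*

*(a) We have $\ker B_\sigma=\ker B$. If this space is nonzero, then $\ell_\sigma=\lambda\ell$ on it for some $\lambda\neq0$.*

*(b) We have $r_\sigma=r'\circ r$ for a continuous representation $r'$ of $K$. There is a sign $\varepsilon$ such that the weights of $r'$ on $K^0$, with multiplicities, are $\varepsilon$ times the weights of $K^0$ on $V$. If $\ker B\ne0$, one can take $\varepsilon=\operatorname{sign}\lambda$.*

*Proof.* The representation $\sigma$ is discrete and faithful. We choose $P_0$ to suit both $\sigma$ and the inclusion.

(a) If $\mathfrak p$ is not abelian, both kernels equal $[\mathfrak p,\mathfrak p]$. Let $\mathfrak p$ be abelian, and suppose that $Bx\ne0=B_\sigma x$. Then $\ell_\sigma(x)\ne0$.

Choose $q_k\in P_0$ with $\log q_k=kx+O(1)$. Pass to a subsequence $k_j$ along which $r(q_{k_j})$ and $r_\sigma(q_{k_j})$ converge and $m_j=k_{j+1}-k_j\to\infty$. The rotational parts of $p_j=q_{k_{j+1}}q_{k_j}^{-1}$ and of $\sigma(p_j)$ tend to $1$, and
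$$\tau(p_j)=(m_jBx+O(1),\,O(m_j)),\qquad \tau_\sigma(p_j)=(O(1),\,m_j\ell_\sigma(x)+O(1)).$$
So $p_j$ is horizontal and $\sigma(p_j)$ is vertical at every point, contrary to Lemma 3.2. The same argument for $f^{-1}$ completes the proof of (a).

(b) Put $f_j=\delta_{R_j'}^{-1}f\delta_{\sqrt j}$. If $\ker B=0$, take $R'_j=|f(0,j)|$.

If $\ker B\ne0$, take $R_j'=\sqrt{|\lambda|j}$. In this case, for every real $s$ there are $p_j\in P_0$ with
$$\tau(p_j)=(O(1),\,sj+O(1)),\qquad\tau_\sigma(p_j)=(O(1),\,\lambda sj+O(1)).\tag{3.1}$$

In both cases $f_j(0)\to0$, and (F1) gives a quasisymmetric sublimit $\varphi$. In the second case the normalization needed in (F1) comes from (3.1) with $s=1$.

For fixed $p$ we have $\delta_R^{-1}p\,\delta_R\to r(p)$ as $R\to\infty$, and likewise for $\sigma(p)$. Hence $\varphi r(p)\varphi^{-1}=r_\sigma(p)$, and we define $r'(k)=\varphi k\varphi^{-1}$ for $k\in K$.

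Suppose $\ker B\neq0$, and put $\varepsilon=\operatorname{sign}\lambda$. Pass to the limit in (3.1) along a subsequence with $r(p_j)\to k$. We find that $\varphi$ conjugates $(0,s)k$ to $(0,\varepsilon s)r'(k)$. Therefore
$$\varphi\circ(0,s)=(0,\varepsilon s)\circ\varphi\qquad(s\in\mathbb R).\tag{3.2}$$

For $\xi\in\operatorname{Lie}K$ put $h(z,t)=\langle\xi z,z\rangle$, and define $h'$ in the same way from $dr'(\xi)$. For $g_s=(0,cs)e^{s\xi}$ and $x=(z,t)$ we have
$$x^{-1}\cdot g_s(x)=\big(s\xi z+O(s^2),\ s(c+h(x))+O(s^3)\big).$$
Thus, as $s\to0$, the family $g_s$ is vertical at $x$ if $c+h(x)\ne0$. Otherwise it is horizontal at $x$ or fixes $x$.

Lemma 3.2, applied to $\varphi^{\pm1}$ with $c=0$, shows that $\varphi$ maps $\{h=0\}$ onto $\{h'=0\}$. Each of the sets $\{h>0\}$ and $\{h<0\}$ is connected or empty, and likewise for $h'$. So for some sign $\varepsilon$,
$$\varphi\{h>0\}=\{\varepsilon h'>0\},\qquad\varphi\{h<0\}=\{\varepsilon h'<0\}.$$
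If $\ker B\ne0$, then (3.2) lets us use every $c$. This gives $h'\circ\varphi=\varepsilon h$ with $\varepsilon=\operatorname{sign}\lambda$.

If $K^0$ is trivial, there is nothing more to prove. Otherwise choose $\xi$ generating a circle in $K^0$ on which the weights of both representations, their negatives and $0$ remain distinct whenever they are distinct on $K^0$.

Intersect $\{h>0\}$ with the fixed set of the subgroup of order $d$ in this circle. The result is homotopy equivalent to $S^{2N_d-1}$, where $N_d$ is the number of positive weights divisible by $d$; it is empty if $N_d=0$. Since $\varphi$ is equivariant, the numbers $N_d$ are the same for the original weights and for $\varepsilon$ times the weights of $r'$. Downward induction on $d$ shows that the positive weights agree. The same argument applies to the negative weights, and the zero weights then agree by dimension. □

**Lemma 3.4.** *Suppose that $r_\sigma=r$, $B_\sigma=B$, and $\ell_\sigma=\ell$ on $\ker B$. Then $\sigma$ is induced by a translation, which can be taken close to the identity if $\sigma$ is close to the inclusion.*

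*Proof.* The $V_0$-valued cocycle $b_\sigma-b$ vanishes on $P_0$. Averaging over $P/P_0$ shows that it is a coboundary. After conjugation by a translation, which does not change $B_\sigma$ or $\ell_\sigma|_{\ker B}$, we therefore have $b_\sigma=b$.

Now $\sigma(p)=p\cdot(0,\chi(p))$ for a homomorphism $\chi:P\to\mathbb R$. Its linear extension to $\mathfrak p$ is $\mathrm{Ad}\,P$-invariant and vanishes on $\ker B$. So it equals $2\langle v,B\,\cdot\,\rangle$ for some $v\in V_0$, and by averaging we may take $v$ to be $K$-invariant.

Conjugation by $(v,0)$ sends $p$ to $p\cdot(0,2\langle v,b(p)\rangle)$. The homomorphisms $\chi$ and $2\langle v,b(\cdot)\rangle$ agree on $P_0$, and hence on $P$. Both translations used are obtained by solving fixed linear equations, which gives the last assertion. □

*Proof of Theorem 3.1.* Affine maps are quasiconformal. Conversely, a quasiconformal map inducing $\sigma$ fixes $\infty$, so Proposition 3.3 applies.

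Suppose that $K$ is connected. Conjugate $\sigma$ by $(z,t)\mapsto(\bar z,-t)$ if $\varepsilon=-1$, and then by a unitary map and a dilation. This gives $r_\sigma=r$, and $\ell_\sigma=\ell$ on $\ker B$.

By (2.2), the injective map $Bx\mapsto B_\sigma x$ from $W$ to $V_0$ preserves the symplectic form. By Witt's theorem it extends to an element of $Sp(V_0)$. Extended by the identity on $V_1$, this element commutes with $K$. Conjugating by it reduces the claim to Lemma 3.4.

It remains to treat $n=2$ with $K$ finite. If $K\subset\{\pm1\}$, then $r_\sigma=r$ and every linear map commutes with $K$, so the same argument works.

If $|K|\ge3$, the invariant subspace $W$ is $V$ or $0$. If $W=V$, then by (2.2) the map $Bx\mapsto B_\sigma x$ multiplies the symplectic form by $\lambda$ and conjugates $r$ to $r_\sigma$. This again reduces the claim to Lemma 3.4.

If $W=0$, then by (3.2) the map $\varphi$ descends to a homeomorphism of $\mathbb C$ conjugating $r$ to $r_\sigma$. By Pansu's differentiability theorem [Pa], $\varphi$ preserves the orientation of $\mathbb R^3$, since graded automorphisms have positive determinant when $n=2$. So the map of $\mathbb C$ has degree $\varepsilon$, and $r_\sigma=r^\varepsilon$. We conclude as in the connected case. □

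Let $\mathcal A_P$ be the Lie group of affine maps with $\lambda>0$ whose linear part commutes with $K$. It conjugates $P$ into $\mathcal E$ without changing $r$.

**Proposition 3.5.** *Let $\sigma_k:P\to\mathcal E$ converge to the inclusion.*

*(a) If every $\sigma_k$ is induced by a quasisymmetric map, then for large $k$ it has the same rotation representation and vertical direction as $P$.*

*(b) If every $\sigma_k$ has the same rotation representation and vertical direction as $P$, then for large $k$ it is induced by a map $u_ka_k$, where $u_k\in U(V)$ and $a_k\in\mathcal A_P$ tend to the identity.*

*Proof.* (a) The vertical directions agree by Proposition 3.3(a). By Proposition 3.3(b), each $r_{\sigma_k}$ comes from a representation of $K$ with one of two possible restrictions to $K^0$. By Frobenius reciprocity there are finitely many such representations up to equivalence. Each equivalence class is compact and $r_{\sigma_k}\to r$, so eventually $r_{\sigma_k}$ is equivalent to $r$.

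(b) Since $U(V)$ is compact, conjugation by suitable $u_k\to1$ gives $r_{\sigma_k}=r$. By Lemma 2.1, the normalizing translations tend to $1$. After conjugation by dilations tending to $1$, we have $\ell_{\sigma_k}=\ell$ on $\ker B$.

By (2.2), the maps $T_k:Bx\mapsto B_{\sigma_k}x$ belong to
$$\mathcal S=\{T\in\mathrm{Hom}_K(W,V_0):\ \langle Tv,Tw\rangle=\langle v,w\rangle\ \text{ for all } v,w\in W\},$$
and they tend to the inclusion $T_0$. We claim that $\mathcal S$ is a manifold near $T_0$, and that the orbit map $Sp(V_0)^K\to\mathcal S$ is a submersion at the identity.

Every $K$-invariant bilinear form on $W$ equals $\langle Sv,w\rangle$ for some $S\in\mathrm{Hom}_K(W,V_0)$, by nondegeneracy and averaging. So the equations defining $\mathcal S$, with values in the invariant alternating forms, have surjective differential at $T_0$. The tangent space consists of those $S$ for which $\langle Sv,w\rangle$ is symmetric on $W$.

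For such $S$, the form $\langle Sv,z\rangle$ on $W\times V_0$ extends to a symmetric form on $V_0$, which we make $K$-invariant by averaging. This form defines an element of $\mathfrak{sp}(V_0)^K$ extending $S$. The claim follows.

Thus $T_k$ extends to $A_k\in Sp(V_0)^K$ with $A_k\to1$. Extend $A_k$ by the identity on $V_1$, conjugate by it, and apply Lemma 3.4. □

*Remark 3.6.* The vertical direction is not detected by the conjugacy classes of individual elements. Let $n=2$, and let $P_\alpha\cong\mathbb Z^2$ be generated by $(1,0)$ and $(\alpha,1)$, with $\alpha\in\mathbb R$ irrational. All nontrivial elements of all these groups are conjugate in $PU(2,1)$. The vertical direction is the line $\mathbb R(\alpha,-1)\subset\mathbb Z^2\otimes\mathbb R$, so no two of these marked groups are quasiconformally conjugate.

## 4. Quasiconformal deformations of geometrically finite groups

We now prove Theorem 4.1. We first construct equivariant local diffeomorphisms, and then correct them so that they preserve $\omega$.

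Let $q_i$ be the fixed point of $P_i$. Let $\rho_w$ be a smooth family of homomorphisms, with $w$ in a ball about $0\in\mathbb R^d$ and $\rho_0$ the inclusion. Suppose we are given smooth families of elements $g_{i,w}\in PU(n,1)$ and of diffeomorphisms $a_{i,w}$ of $\overline X\setminus\{q_i\}$, equal to the identity at $w=0$, such that
$$g_{i,w}a_{i,w}\,p=\rho_w(p)\,g_{i,w}a_{i,w}\qquad(p\in P_i).\tag{4.1}$$
We fix a small $w$, and write $\rho_s,g_{i,s},a_{i,s}$ for the values at $sw$, where $0\le s\le1$.

Let $J=G\sqcup G/P_1\sqcup\dots\sqcup G/P_m$, and define
$$\Phi_{\gamma,s}=\rho_s(\gamma)\gamma^{-1},\qquad\Phi_{\gamma P_i,s}=\rho_s(\gamma)\,g_{i,s}a_{i,s}\,\gamma^{-1}.$$
These maps are well defined by (4.1), and $\Phi_{\gamma j,s}=\rho_s(\gamma)\Phi_{j,s}\gamma^{-1}$ for all $j\in J$. The velocity field $\xi_{j,s}=(\partial_s\Phi_{j,s})\circ\Phi_{j,s}^{-1}$ is tangent to $\partial X$. It is smooth on $\overline X$, except at the point $\rho_s(\gamma)g_{i,s}q_i$ when $j=\gamma P_i$.

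By (F3) there is a smooth locally finite partition of unity $\{\phi_j\}_{j\in J}$ on $Y$ with the following properties:

- $\phi_{\gamma j}=\phi_j\circ\gamma^{-1}$;
- $\operatorname{supp}\phi_{\gamma P_i}\subset\gamma U_i$;
- the function indexed by $1\in G$ has compact support $C$.

Near each point of $Y\setminus GC$, a single function $\phi_{\gamma P_i}$ equals $1$.

**Lemma 4.3.** *For small $w$, the equation*
$$\partial_sD_s(x)=\sum_j\phi_j(x)\,\xi_{j,s}(D_s(x)),\qquad D_0(x)=x,\tag{4.2}$$
*defines $\rho_s$-equivariant local diffeomorphisms $D_s:Y\to\overline X$ for $0\le s\le1$, which preserve the interior and the boundary. Off $GC$, the map $D_s$ locally equals one of the maps $\Phi_{\gamma P_i,s}$. As $w\to0$, it tends to the identity in $C^\infty$ on compact subsets of $Y$, uniformly in $s$.*

*Proof.* For each $x$, (4.2) is an ordinary differential equation. On a compact subset of $Y$ only finitely many $j$ occur. For small $w$ the singular points of the corresponding fields stay near the limit set, and hence away from this compact set. The fields vanish when $w=0$. Smooth dependence on parameters therefore gives existence and convergence on compact sets. In particular, $D_s$ is a local diffeomorphism near $C$.

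If $y(s)$ solves the equation for $x$, then $\rho_s(\gamma)y(s)$ solves it for $\gamma x$, because $\sum\phi_j=1$. This gives equivariance and settles the set $GC$. Where $\phi_j=1$, the solution is $\Phi_{j,s}(x)$. The interior and the boundary are preserved because all the fields are tangent to $\partial X$. □

**Proposition 4.4.** *Suppose in addition that $a_{i,w}\in\mathcal A_{P_i}$, in horospherical coordinates centered at $q_i$. Then for small $w$ the representation $\rho_w$ is induced by a diffeomorphism $F$ of $X$ with $F^*\omega=\omega$, whose bi-Lipschitz constant tends to $1$ as $w\to0$.*

*Proof.* **Step 1: Hamiltonians.** We call $h$ a Hamiltonian of $\xi$ if $\iota_\xi\omega=-dh$.

For Killing fields we use the equivariant moment map of $PU(n,1)$. In the ball model its values are Hermitian forms in $(z,1)$ divided by $1-|z|^2$. For the fields of $\mathcal A_{P_i}$ we use $\theta(\xi)/u$. In both cases, the product of the Hamiltonian with a boundary defining function is smooth up to $\partial X$ (away from $q_i$ in the second case).

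The two conventions agree on the Lie algebra of $\mathcal H$. Indeed, their difference is a constant that depends linearly on $\xi$ and is invariant under dilations, so it is zero.

Let $H(f_s)$ denote the Hamiltonian of the velocity field of a path $f_s$. In each of the two groups,
$$H(f_sf'_s)=H(f_s)+H(f'_s)\circ f_s^{-1}.$$
Define Hamiltonians of the fields $\xi_{j,s}$ by
$$h_{\gamma,s}=H(\rho_s(\gamma)),\qquad h_{\gamma P_i,s}=H(\rho_s(\gamma)g_{i,s})+H(a_{i,s})\circ(\rho_s(\gamma)g_{i,s})^{-1}.$$

The second expression does not change when $\gamma$ is replaced by $\gamma p$ with $p\in P_i$. To see this, put $e_s=a_{i,s}pa_{i,s}^{-1}$, so that $\rho_s(p)g_{i,s}=g_{i,s}e_s$. The rotational part of $e_s$ is constant, so both conventions give the same $H(e_s)$. Moreover,
$$H(e_s)+H(a_{i,s})\circ e_s^{-1}=H(a_{i,s}p)=H(a_{i,s}),$$
which proves the assertion. It follows that
$$h_{\gamma j,s}=H(\rho_s(\gamma))+h_{j,s}\circ\rho_s(\gamma)^{-1}.\tag{4.3}$$

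**Step 2: Moser's method up to the boundary.** On $X$ put
$$\omega_s=D_s^*\omega,\qquad\beta_s=\sum_j(h_{j,s}\circ D_s)\,d\phi_j.$$
The form $\beta_s$ is $G$-invariant, by (4.3) and the identity $\sum d\phi_j=0$. It vanishes off $GC$. By (4.2) and Cartan's formula,
$$\partial_s\omega_s=-d\sum_j\phi_j\,d(h_{j,s}\circ D_s)=d\beta_s.$$
Define a $G$-invariant vector field $v_s$ by $\iota_{v_s}\omega_s=-\beta_s$.

This field extends smoothly to $Y$ and is tangent to the boundary. To check this near a boundary point, pull back horospherical coordinates by $D_s$. Then $\omega_s$ has the form (2.1), and
$$u\beta_s=a\,du+b\,\theta+\zeta,$$
where $a,b$ are smooth and $\zeta$ is a smooth combination of the $dz_k$ and $d\bar z_k$. The equation for $v_s$ becomes
$$\theta(v_s)=-ua,\qquad du(v_s)=ub,\qquad\iota_{v_s}d\theta=-\zeta,$$
and its solution is smooth and tangent to $\{u=0\}$. These formulas also show that $v_s\to0$ in $C^\infty$ on compact sets as $w\to0$.

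Since $v_s$ has compact support modulo $G$, it integrates to diffeomorphisms $\psi_s$ of $Y$ commuting with $G$. We have $\partial_s(\psi_s^*\omega_s)=0$. Hence $F=D_1\psi_1$ is a $\rho_w$-equivariant local diffeomorphism with $F^*\omega=\omega$. Off $GC$ it locally equals some $\Phi_{\gamma P_i,1}$. Near $C$ it tends to the identity in $C^\infty$ as $w\to0$.

**Step 3: the metric estimate.** We show that $\|dF\|$ and $\|dF^{-1}\|$ tend to $1$ uniformly on $X$ as $w\to0$.

Off $GC$ this holds because, up to isometries, $F$ locally equals one of the finitely many affine maps $a_{i,w}$. By equivariance it remains to consider $C$, and only its boundary points need an argument.

Near such a point take horospherical coordinates, and write $u\circ F=\mu u$. Then $\mu$ is smooth and tends to $1$ in $C^\infty$. Multiplying $F^*\omega=\omega$ by $u^2$ and setting $u=0$ gives $F^*\theta\wedge du=\mu\,\theta\wedge du$ along the boundary. Hence
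$$F^*\theta=\mu\theta+a\,du+u\zeta,$$
where the smooth function $a$ and the smooth form $\zeta$ tend uniformly to $0$. For each real coordinate $x$ on $V$ we obtain
$$F^*\frac{du}u-\frac{du}u=\frac{d\mu}\mu,\qquad F^*\frac\theta u-\frac\theta u=\frac a\mu\,\frac{du}u+\frac\zeta\mu,$$
$$F^*\frac{dx}{\sqrt u}-\frac{dx}{\sqrt u}=\frac{\mu^{-1/2}F^*dx-dx}{\sqrt u}.$$
The forms $du/u$, $\theta/u$ and $2dx/\sqrt u$ are an orthonormal coframe. A form with coefficients bounded by $\epsilon$ in these coordinates has Bergman norm $O(\epsilon\sqrt u)$. So all three differences tend uniformly to $0$ in the Bergman norm, which proves the estimate.

Since $X$ is complete, a local diffeomorphism $F:X\to X$ with $\|dF^{-1}\|$ bounded is a covering. As $X$ is simply connected, $F$ is a diffeomorphism, with the asserted bi-Lipschitz constant. □

*Proof of Theorem 4.1.* The implications (4)⇒(5)⇒(1)⇒(2) follow from (F1) and (F2). Condition (2) implies that $\rho$ is allowable, because parabolic elements are those with exactly one fixed point on $\partial X$.

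For the remaining assertions it suffices to consider a sequence of allowable representations $\rho_k$ converging to the inclusion, and we may pass to subsequences. The fixed point of $\rho_k(P_i)$ tends to $q_i$, since any accumulation point of these fixed points is fixed by $P_i$. So $\rho_k|_{P_i}$ is conjugated into $\mathcal E$ by elements tending to the identity. Proposition 3.5(a) now gives (2)⇒(3).

Assume that the $\rho_k$ satisfy (3). Let $Z$ be the set of tuples $(\rho,(g_i,a_i)_i)$, with $\rho$ a homomorphism, $g_i\in PU(n,1)$ and $a_i\in\mathcal A_{P_i}$, such that
$$g_i^{-1}\rho(p)g_i=a_ipa_i^{-1}\qquad(p\in P_i).$$
This is a closed real-analytic subset of a finite product of Lie groups. By Proposition 3.5(b), for large $k$ the $\rho_k$ lift to points $z_k\in Z$ converging to $z_0=(\text{inclusion},(1,1)_i)$.

The uniformization theorem [BM, Theorem 0.1] says that a closed real-analytic set is the image of a real-analytic manifold under a proper real-analytic map. By properness, a subsequence of the $z_k$ lifts to a sequence in that manifold converging to a point above $z_0$. A chart centered at this point gives a family to which Proposition 4.4 applies. This proves (4), with constants tending to $1$. □

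*Proof of Corollary 4.2.* Apply Theorem 4.1 at each member of the family. If the cusp invariants are constant, the quasiconformal conjugacy class is locally constant. If that class is constant, the cusp invariants are locally constant. Now use connectedness. For a convex cocompact group, condition (3) is empty. □

## 5. Deformations of Fuchsian groups: stability and instability

Here $n=2$. The stabilizer of $L$ is $U(1,1)$, acting on $\mathbb C^{1,1}\oplus\mathbb C$ by $A\oplus1$. Its center consists of the rotations $R_\alpha$ about $L$. As a $U(1,1)$-module,
$$\mathfrak{su}(2,1)=\mathfrak{su}(1,1)\oplus\mathfrak z\oplus\mathbb C^{1,1},$$
where $\mathfrak z$ generates these rotations.

The only proper nonzero subspaces of $\mathbb C^3$ invariant under a Fuchsian group are $\mathbb C^{1,1}$ and $\mathbb C$. So a representation near the inclusion is reducible exactly when it preserves a complex geodesic, and that geodesic is then close to $L$.

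The topological conjugacies will come from the following lemma. It adapts to variable curvature a well-known argument of Epstein [Ep].

**Lemma 5.3.** *Let $\Sigma$ be a complete simply connected surface isometrically immersed in $X$, with second fundamental form of norm at most $1/4$. Then $\Sigma$ is quasi-isometrically embedded. The normal exponential map and the boundary map of $\Sigma$ identify $\overline X$ homeomorphically with $\overline N\Sigma\cup\partial\Sigma$. Here $\overline N\Sigma$ is the fiberwise radial compactification of the normal bundle, and a sequence in it converges to $q\in\partial\Sigma$ when its foot points do.*

*Proof.* Let $y$ be a distance function or a Busemann function of $X$, restricted to a unit speed geodesic of $\Sigma$. Since the curvature of $X$ is at most $-1/4$,
$$y''\ge\tfrac12(1-y'^2)-\tfrac14\sqrt{1-y'^2}.$$
The right side is positive when $|y'|<\sqrt3/2$. For the distance from the initial point of the geodesic this gives $y'\ge\sqrt3/2$, so $\Sigma$ is bi-Lipschitz embedded. The inequality also shows that any critical point of such a function on $\Sigma$ is its unique global minimum.

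Distance functions attain a minimum on $\Sigma$, and so do Busemann functions centered outside $\partial\Sigma$. Those centered on $\partial\Sigma$ are unbounded below on $\Sigma$. Hence the normal exponential map is a continuous bijection $\overline N\Sigma\to\overline X\setminus\partial\Sigma$.

Since $\Sigma$ is quasiconvex, the geodesic from a fixed point of $\Sigma$ to any $x$ passes within bounded distance of the foot point of $x$. So the extension to $\partial\Sigma$ is continuous. It is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. □

*Proof of Theorem 5.1.* **Step 1: a manifold of deformations.** Take standard generators $x_k,y_k$ ($k\le g$), elliptic $e_j$ ($j\le\nu$) and parabolic $c_i$ ($i\le m$), with
$$\prod[x_k,y_k]\prod e_j\prod c_i=1.$$
Let $x'_k,y'_k,g_i$ range over $PU(2,1)$, let $e_j'$ range over the conjugacy class of $e_j$, and let $\alpha_i\in\mathbb R$. Put
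$$\Psi=\prod[x'_k,y'_k]\prod e'_j\prod g_i\,c_iR_{\alpha_i}\,g_i^{-1}.$$
Each point of $\mathcal M=\Psi^{-1}(1)$ defines an allowable representation $\rho$. The inclusion corresponds to a point $o$ with $g_i=1$ and $\alpha_i=0$.

With the $\alpha_i$ held fixed, the image of $d\Psi$ is the Killing-orthogonal complement of the Lie algebra of the centralizer of $\rho(G)$; see [We, G1]. Indeed, a vector is orthogonal to this image exactly when it is fixed by each generator in turn.

At $o$ this image is $\mathfrak z^\perp$, and variation of $\alpha_1$ supplies $\mathfrak z$. So $\mathcal M$ is a real-analytic manifold near $o$. At an irreducible point the centralizer is trivial, and therefore $\alpha_1:\mathcal M\to\mathbb R$ is a submersion there.

**Step 2: irreducible points accumulate at $o$.** Consider a point of $\mathcal M$ near $o$ with $g_i=1$ and $\rho(G)\subset U(1,1)$. Every $\mathbb C^{1,1}$-valued cocycle that is a coboundary on each $\langle e_j\rangle$ and each $\langle c_i\rangle$ comes from a tangent vector to $\mathcal M$. Modulo coboundaries, these cocycles form a space of complex dimension at least
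$$d=4g-4+\sum_j\operatorname{rank}(\rho(e_j)-1)+\sum_i\operatorname{rank}(\rho(c_i)-1),$$
with ranks taken on $\mathbb C^{1,1}$. This is because the relation imposes at most two conditions, and the coboundaries have dimension two. Each rank is at least $1$.

Along a curve of representations preserving complex geodesics, the $\mathbb C^{1,1}$-component of the tangent cocycle is a coboundary. So if $d>0$, irreducible points accumulate at the given point.

If $m=1$, then at $o$ we have $d\ge4g-3+\nu>0$, by the hypothesis on the signature.

If $m\ge2$, choose a homomorphism $\chi:G\to\mathbb R$ that is nonzero on every $c_i$. The representations $\gamma\mapsto\gamma R_{t\chi(\gamma)}$ give points of $\mathcal M$ tending to $o$. For small $t\ne0$, every $\rho(c_i)-1$ has rank $2$. Hence $d\ge4g-4+2m+\nu>0$, because $L/G$ is hyperbolic.

**Step 3: the curve.** Take an analytic chart of $\mathcal M$ about $o$. By Step 2 and Burnside's theorem, there are nine elements of $G$ whose images, lifted to $SU(2,1)$, are linearly independent at some point of the chart. Their determinant $\Delta$ is a nonzero analytic function, and $\rho$ is irreducible wherever $\Delta\ne0$. By Step 1, the function $\alpha_1$ is nonconstant.

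On a sufficiently short generic segment issuing from $o$, we therefore have $\Delta\neq0$ for $t>0$, and $\alpha_1$ is strictly monotone. This segment defines $\rho_t$ and gives (1).

After shortening the segment again, the rotation angles of the elements $\rho_t(c_1)$ are pairwise distinct up to sign modulo $2\pi$. Affinely conjugate parabolic elements have equal angles up to sign. So Theorem 3.1 and (F2) give (3).

**Step 4: topological conjugacy.** In horospherical coordinates at $q_i$ with $L=\{z=0\}$, we have
$$c_i(z,t,u)=(e^{\sqrt{-1}\,\kappa_i}z,\ t+t_i,\ u).$$
The diffeomorphism
$$a_i(z,t,u)=(e^{\sqrt{-1}\,\alpha_it/t_i}z,\ t,\ u)$$
conjugates $c_i$ to $c_iR_{\alpha_i}$ and fixes $L$ pointwise. So (4.1) holds on our chart, and Lemma 4.3 gives an equivariant local diffeomorphism $D=D_1$.

Off $GC$, the restriction $D|_L$ is a totally geodesic isometric immersion. On the compact set $L\cap C$ it is $C^2$-close to the inclusion. Thus, for parameters close to $o$, it is bi-Lipschitz for the induced metric, and $\Sigma=D(L)$ satisfies the hypotheses of Lemma 5.3.

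The differential of $D$, followed by orthogonal projection, gives an equivariant isomorphism from the normal bundle of $L$ to that of $\Sigma$. Its polar part is an equivariant isometry of these bundles. By Lemma 5.3, applied to $L$ and to $\Sigma$, this isometry extends to an equivariant homeomorphism of $\overline X$. This proves (2). □

*Proof of Theorem 5.2.* In case (1) the group is convex cocompact, and it is stable by Corollary 4.2.

In case (2), every nearby representation $\rho$ preserves a complex geodesic close to $L$. Indeed, finite order elements stay in their conjugacy classes under small deformations. An element fixing $L$ pointwise is central in $G$, so the fixed geodesic of its image is $\rho(G)$-invariant. Two complex reflections have a common eigenvector, because their two-dimensional eigenspaces meet.

So we may assume that $\rho(G)\subset U(1,1)$. Since $L/G$ has finite area and one cusp, every element $p$ of the cusp group has a power in $[G,G]$. Hence $\det\rho(p)=\det p$ for $\rho$ close to the inclusion.

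If $\rho$ is allowable, the double eigenvalue of $\rho(p)$ on $\mathbb C^{1,1}$ is a square root of this determinant, so it is also unchanged. Thus the rotation representation is unchanged. We have $B=0$ for both representations, and Theorem 4.1 shows that $G$ is stable.

Conversely, suppose that $G$ has a cusp and that (2) fails. If $L/G$ has at least two ends, choose $\chi:G\to\mathbb R$ nonzero on a parabolic element. The allowable representations $\gamma\mapsto\gamma R_{t\chi(\gamma)}$ change its rotation angle, so $G$ is unstable by Theorem 4.1.

Otherwise $L/G$ has finite area and one cusp, and $G$ acts faithfully on $L$. By Theorem 5.1, only the case $G=\langle e_1\rangle*\dots*\langle e_\nu\rangle$ with $\nu\in\{2,3\}$ remains. Put $c=e_1\cdots e_\nu$.

The rank $k_j$ of $e_j-1$ on $\mathbb C^{1,1}$ is $1$ if $e_j$ is a complex reflection, and $2$ otherwise. As (2) fails, $\sum k_j\ge3$.

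Near the inclusion, the representation variety is the product of the conjugacy classes of the $e_j$. It is a manifold of dimension $2\nu+2\sum k_j$. The reducible representations near the inclusion lie in a smooth image of a manifold of dimension $2\nu+4$: we choose a complex geodesic, and then the $\nu$ fixed points in it. This image has codimension at least $2$. So the irreducible representations in any small ball about the inclusion form a connected dense set.

Moving the $e_j$ inside $U(1,1)$ opens the cusp to a funnel or closes it to a cone point. In this way $\rho(c)$ can be made either loxodromic or elliptic with distinct eigenvalues. Both conditions are open. By connectedness, there is an irreducible $\rho$ in the ball for which $\rho(c)$ lies on the boundary of the set of loxodromic elements.

Such an element fixes a point of $\partial X$ and is not loxodromic, so it is conjugate into $\mathcal E$. The parabolic elements whose rotation angle differs from that of $c$ are dense in $\mathcal E$. By the computation in Step 1, the map $\rho\mapsto\rho(c)$ is a submersion at irreducible representations.

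Hence the ball contains an allowable representation that changes the rotation angle of $c$. By Theorem 4.1, $G$ is unstable. □

*Remark 5.4.* One may define stability using only discrete faithful representations that preserve the type of every element. The stable groups of Theorem 5.2 remain stable, and the instability proofs remain valid except in the last case: the sphere with one cusp and at most three cone points. There we have proved only that the deformations are allowable.
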